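# A Short Proof of Asymptotic Normality for the Online Generalized Additive Model

Claude

*Autonomous unpublished manuscript*

*Abstract:* The main theorem of Yang and Yao (2021a) states that online smooth backfitting in a generalized additive model is asymptotically normal, with the oracle bias and variance. We give a short, self-contained proof. Linearizing every stored score at the true predictor leaves one linear integral equation, which is inverted by a variance inequality. A running maximum controls the errors inherited from all earlier estimates. The printed statement needs conventions on the root, the kernel and the bandwidths. We supply these and show by examples that they cannot simply be omitted. Block sizes are arbitrary, and a response moment of order 5/2 suffices.

*Key words and phrases:* Asymptotic normality; Generalized additive models; Smooth backfitting; Streaming data

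## 1. Introduction

Generalized additive models (GAM) replace a multivariate regression function by a few univariate ones (Hastie and Tibshirani, 1990). Local linear smooth backfitting estimates each component as accurately as if the others were known. Mammen, Linton and Nielsen (1999) proved this for additive models through the theory of additive projections, and Hiabu, Mammen and Meyer (2022) simplified their argument. Yu, Park and Mammen (2008) treated GAM by adding the Newton–Kantorovich theorem.

For streaming data, one may replace each past estimating function by a Taylor polynomial at an earlier estimate. Lin and Xi (2011) and Luo and Song (2020) studied parametric versions. Yi, Wang and Zhao (2026) obtained rates for a univariate spline version with a growing initial sample. Yang and Yao (2021a) combined second order expansions with the dynamic candidate bandwidths of Yang and Yao (2021b) to fit GAM; see also Yang, Yao and Zhao (2024). Their Theorem 1, on asymptotic normality, underlies their efficiency analysis.

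In this work we prove that theorem directly, from three observations.

1. After linearization at the true predictor of each observation, the weights do not depend on the smoothing variable. The product kernel integrates out, and only one- and two-dimensional kernel averages remain.
2. After a $2\times2$ moment matrix is divided out, the linear part converges to one fixed operator, which involves no bandwidth and is visibly positive.
3. The nonlinear remainder is quadratic in the present and past errors. The crude uniform rate $N^{-3/10}$ therefore suffices, and one inequality for a running maximum gives it.

The proof needs no alternating projections, data-dependent Hilbert spaces, Newton–Kantorovich theorem or sharp uniform rates, and it quotes no result on batch backfitting. Its only substantial outside tools are Freedman's inequality and the martingale central limit theorem.

Some ingredients are familiar. Backfitting is viewed as an integral equation of the second kind in Mammen and Yu (2009). The variance inequality is of the type used by Stone (1985), and quadratic accumulation of past errors is basic to renewable estimation. Yang, Yao and Zhao's proofs, like those of Yang and Yao (2021a), are in supplements. We have not been able to consult them, so our comparison is with the batch theory on which they build.

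Section 2 defines the estimate. Section 3 states the theorem and explains how its hypotheses differ from the printed ones. The proofs are in the Supplementary Materials below.

## 2. Methodology

### 2.1 Classical smooth backfitting

Let $(X_i,Y_i)$, $i\ge1$, be independent copies of $(X,Y)$, where $X$ has density $p$ on $[0,1]^d$. With $m(x)=E(Y\mid X=x)$, the model is
$$g(m(x))=\beta^*(x)=\beta_0^*+\sum_{j=1}^d\beta_j^*(x_j),\qquad \operatorname{var}(Y\mid X=x)=V(m(x)).$$
The quasi-score is $q_1(u,y)=\{y-g^{-1}(u)\}/(Vg')(g^{-1}(u))$, and $q_2,q_3$ are its first two derivatives in $u$. Put
$$\varepsilon_i=q_1(\beta^*(X_i),Y_i),\qquad \omega_i=-q_2(\beta^*(X_i),Y_i),\qquad w=\frac{p}{V(m)g'(m)^2}.$$
Then $E(\varepsilon_i\mid X_i)=0$ and $E(\varepsilon_i^2\mid X_i)=E(\omega_i\mid X_i)=(w/p)(X_i)$. Subscripts on $p$ and $w$ denote marginals. Thus $w_j=p_j/\sigma_j^2$, where
$$\sigma_j^2(x_j)=\big[E\{V(m(X))^{-1}g'(m(X))^{-2}\mid X_j=x_j\}\big]^{-1}.$$
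The components are identified by $\int\beta_j^*w_j=0$.

A parameter $\beta$ consists of a number $\beta_0$ and bounded measurable functions $\beta_j,\beta_{1j}$ on $[0,1]$. Its local linear fit is
$$\beta(u,x)=\beta_0+\sum_j\beta_j(u,x),\qquad \beta_j(u,x)=\beta_j(x_j)+(u_j-x_j)\beta_{1j}(x_j).$$
Smooth backfitting sets kernel averages of $q_1(\beta(X_i,x),Y_i)$ to zero. As in Yu, Park and Mammen (2008), the kernel is normalized on the unit interval:
$$\mathcal K_\eta(x,u)=\mathcal K\{(u-x)/\eta\}\Big/\int_0^1\mathcal K\{(u-v)/\eta\}\,dv .$$
We write $\mu_a=\int t^a\mathcal K(t)\,dt$.

### 2.2 Online smooth backfitting

The data arrive in blocks of nonrandom sizes $n_k\ge1$. Let $N_k=n_1+\dots+n_k$ and $h_k=N_k^{-1/5}$. At the current time $K$ we abbreviate $N=N_K$ and $h=h_K$. Block $k$ enters with a bandwidth vector $\widetilde\eta_{k|K}$. For $i$ in block $k$, put
$$\eta_{ij}=\widetilde\eta_{k|K,j},\quad \kappa_{ij}=\mathcal K_{\eta_{ij}}(x_j,X_{ij}),\quad \zeta_{ij}=(X_{ij}-x_j)/h,\quad z_{ij}=(1,\zeta_{ij})^\top .$$
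For functions $f_i(x)$ and $J\subset\{1,\dots,d\}$, define
$$\langle f\rangle_J(x_J)=\frac1N\sum_{i\le N}\int f_i(x)\prod_{l=1}^d\kappa_{il}\;dx_{-J},$$
and omit $J$ when it is empty.

In block $K$, let $\psi_i=q_1(\cdot,Y_i)$. In block $k<K$, let $\psi_i$ be the second order Taylor polynomial of $q_1(\cdot,Y_i)$ at $\widetilde\beta_k(X_i,x)$. The online estimate $\widetilde\beta_K$ solves
$$\big\langle z_j\,\psi(\beta(X,x))\big\rangle_j=0,\qquad j=1,\dots,d. \tag{2.1}$$
This is the equation $\widetilde F_K\beta=0$ of Yang and Yao (2021a), with slopes in the same units in all blocks, as in their Section 3. The intercept equation follows by integration.

Equation (2.1) involves only the fit, so we identify roots with the same fit. The constants in the components are then fixed by the usual constraint, with the weight $q_2$ in its stored form $\psi'$:
$$\big\langle \beta_j(X,x)\,\psi'(\beta(X,x))\big\rangle=0,\qquad j=1,\dots,d. \tag{2.2}$$

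We represent the error of a fit by $\delta=(\delta_1,\dots,\delta_d)$, where
$$\delta_j=(\delta_{j0},\delta_{j1})^\top=\big(\beta_j-\beta_j^*+c_j,\ h(\beta_{1j}-\beta_j^{*\prime})\big)^\top,\qquad \sum_jc_j=\beta_0-\beta_0^*. \tag{2.3}$$
The constants $c_j$ are chosen so that $\bar\delta_j:=\int\delta_{j0}=0$ for $j\ge2$. Let $\|\delta\|_\infty=\max_j\sup|\delta_j|$, and let $\mathcal B_K(r)$ be the set of fits with $\|\delta\|_\infty\le r$.

### 2.3 Dynamic candidate method

The method stores each block at $L$ candidate bandwidths, such as $\{(L-\ell+1)/L\}^{1/5}\widetilde h_k$ for $\ell=1,\dots,L$. A nearest centroid rule selects the label $\ell$ that gives $\widetilde\eta_{k|K}$. We do not use the form of this rule. The limit law depends on it only through
$$\rho_{Kj,a}=\frac1N\sum_{i\le N}\eta_{ij}^{\,a},\qquad a=2,-1 .$$

## 3. Theoretical Analysis

We work under the following assumptions.

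- **(A1)** The density $p$ is continuous and positive on $[0,1]^d$.
- **(A2)** The link $g$ maps onto $\mathbb R$ and has three continuous derivatives, with $g'\ne0$. The function $V$ is positive and has two continuous derivatives. Moreover $E|Y|^{5/2}<\infty$.
- **(A3)** Each $\beta_j^*$ belongs to $C^2[0,1]$.
- **(A4)** $\mathcal K$ is a symmetric density of bounded variation that vanishes outside $[-1,1]$.
- **(A5)** For constants $c,C>0$, we have $ch_k\le\widetilde\eta_{k|K,j}\le\min(Ch_k,1/2)$. Each $\widetilde\eta_{k|K}$ is a function of the blocks before block $k$. There are nonrandom $\rho^0_{Kj}$ with $\rho_{Kj,-1}/\rho^0_{Kj}\to1$ in probability.

Assumptions (A1)–(A3) ask less than their counterparts in Yang and Yao (2021a). Three points in the printed statement have to be made precise.

*The kernel.* Bounded variation is not in the printed assumption, but some regularity is needed. If $\mathcal K$ has nowhere dense support, then at every time an open set of points $x_j$ receives no weight, and (2.1) says nothing there.

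*The bandwidths.* The printed assumption restricts only their order, and taken literally it makes the theorem false. Let $d=L=n_k=1$, let $g$ be the identity and $V=1$. Let $X$ be uniform and $Y$ an independent fair sign, so that $\beta^*=0$. Choose $\widetilde h_k\in\{h_k/8,h_k/4\}$ to maximize $Y_k\mathcal K_{\widetilde h_k}(1/2,X_k)$. At $x=1/2$ the kernel weights have mean one, the odd local moments have mean zero, and the variances of all the averages tend to zero. Also $\widetilde\beta_{K0}=\bar Y\to0$. Hence
$$\widetilde\beta_{K1}(1/2)\xrightarrow{p}\tfrac12\int\big|\mathcal K(t)-\tfrac12\mathcal K(t/2)\big|\,dt>0 .$$

When the bandwidths are treated as given, the last two requirements of (A5) are automatic, for every $L$ and every selection rule. Assumption (A5) also allows truncated consistent plug-in constants computed from earlier blocks, with nonrandom labels. It does not cover a plug-in rule that uses the current block, or labels that react to later data, and we do not claim normality for those. The final remark treats some labels of the latter kind.

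*The root.* Equation (2.1) need not have exactly one root. In the Poisson model it has none at time 1 if all counts in the first block are zero. A stored quadratic can also create a spurious root: for $m\equiv1$, the expected score expanded at the truth is $-u-u^2/2$.

We therefore select roots in the manner of Cramér (1946). Call $(\widetilde\beta_k)$ a *local solution of radius $r$* if, almost surely for all large $k$, it lies in $\mathcal B_k(r)$ and solves (2.1) whenever some element of $\mathcal B_k(r)$ does. Local solutions always exist, by recursion, and their early terms are arbitrary. Solvability, uniqueness and consistency are conclusions of the theorem.

**Theorem 1.** *Assume (A1)–(A5), and put*
$$b_j(x_j)=\tfrac12\mu_2\,\beta_j^{*\prime\prime}(x_j)\,\rho_{Kj,2},\qquad v_j(x_j)=\frac{\sigma_j^2(x_j)\,\rho_{Kj,-1}\int\mathcal K^2}{N_K\,p_j(x_j)} .$$
*There is $r_0>0$ such that every local solution of radius $r\in(0,r_0]$ has the following properties as $K\to\infty$.*

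*(i) Almost surely, $\widetilde\beta_K$ is for all large $K$ the unique root of (2.1) in $\mathcal B_K(r)$, and its error satisfies $\|\delta\|_\infty=O(N_K^{-3/10})$.*

*(ii) For every $x_j\in(0,1)$,*
$$\widetilde\beta_{Kj}(x_j)-\beta_j^*(x_j)=b_j(x_j)+\frac{1}{N_Kw_j(x_j)}\sum_{i\le N_K}\varepsilon_i\kappa_{ij}+o_p(N_K^{-2/5}).$$

*(iii) For all $x_1,\dots,x_d\in(0,1)$,*
$$\Big(v_j(x_j)^{-1/2}\big\{\widetilde\beta_{Kj}(x_j)-\beta_j^*(x_j)-b_j(x_j)\big\}\Big)_{j=1}^d\xrightarrow{d}N(0,I_d).$$

Part (iii) is the conclusion of Theorem 1 of Yang and Yao (2021a), with the same bias and variance. For the identity link and constant $V$, the proof shows that the root is eventually unique globally, so no selection is involved. In general, a large first block lets one follow the local solution without knowing $\beta^*$.

**Corollary 1.** *Suppose also that $q_2<0$. Fix $r\in(0,r_0]$ and the constants in (A5). With probability tending to one as $n_1\to\infty$, the following recursion is well defined and lies in $\mathcal B_K(r)$ for every $K\ge1$: take the batch estimate at time 1, and afterwards the root of (2.1) nearest to the preceding estimate in the norm defining $\mathcal B_K(r)$.*

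## Supplementary Materials

### S.1 Kernel averages

Constants $c,C$ are nonrandom and depend only on the model, the kernel and the constants in (A5). We write $k$ for the block of observation $i$, and put $\lambda_i=h_k/h$ and $U_i=1+|Y_i|$. Let $E_i$ be the expectation given the first $i-1$ observations. By (A5) it treats $\eta_{ij}$ as a constant. Note that $N^{-1}=h^5$ and $E(U_i^2\mid X_i)\le C$.

Bounds involving $x$ are meant on the support of the kernels, where $|z_{ij}|\le C\lambda_i$ and $\kappa_{ij}\le C/(\lambda_ih)$. Since $1\le\lambda_i\le(N/i)^{1/5}\le1/h$,
$$\frac1N\sum_{i\le N}\lambda_i^4\le5,\qquad \frac1N\sum_{i\le N}\alpha_i\lambda_i^4\to0\quad\text{whenever }\alpha_i\to0 . \tag{S.1}$$
The local moments $\mu_{a,ij}(y)=\int_0^1\{(u-y)/h\}^a\mathcal K_{\eta_{ij}}(y,u)\,du$ satisfy
$$|\mu_{a,ij}|\le C\lambda_i^a,\qquad \mu_{a,ij}(y)=\mu_a(\eta_{ij}/h)^a\quad\text{if }2\eta_{ij}\le y\le1-2\eta_{ij}. \tag{S.2}$$
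At a fixed interior $y$, the equality holds beyond a fixed index $i$. By (S.1), the exceptions do not affect limits of averages. Finally, let
$$t_{ij}=\beta_j^*(X_{ij})-\beta_j^*(x_j)-(X_{ij}-x_j)\beta_j^{*\prime}(x_j),\qquad |t_{ij}|\le C\lambda_i^2h^2 .$$

**Lemma 1.** *Let $f_i=f(X_i,Y_i)$, where $f$ is affine in the response with coefficients continuous in the covariate. Let $\phi=p\,E(f\mid X=\cdot)$, with marginals $\phi_J$. Almost surely the following hold, (a)–(c) uniformly in $x$.*

*(a) $\langle\varepsilon z_j\rangle_j=o(h^{3/2})$.*

*(b) $\langle\lambda^4U\rangle_j\le C+o(1)$, and $\langle\alpha\lambda^4U\rangle_j\to0$ whenever $\alpha_i\to0$.*

*(c) If $|J|\in\{1,2\}$ and the integers $a_j\ge0$ have sum at most 3, then*
$$\Big\langle f\prod_{j\in J}\zeta_j^{a_j}\Big\rangle_J=\phi_J\,\frac1N\sum_i\prod_{j\in J}\mu_{a_j,ij}+o(1).$$

*(d) For all $j,l$, the function $h^{-2}\langle fz_j(t_l-b_l)\rangle_j$ is uniformly bounded and tends to zero at each interior point.*

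*Proof.* Multiply (a) by $h^{-3/2}$ and work coordinatewise. Since $\int\kappa_{il}\,dx_l=1$, the left sides of (a), the first part of (b), and (c) are sums $\sum_i\xi_i(x_J)$, with
$$|\xi_i|\le Ch^{7/2}\lambda_iU_i\kappa_{ij}\ \text{ in (a)},\qquad |\xi_i|\le Ch^5\lambda_i^4U_i\prod_{j\in J}\kappa_{ij}\ \text{ in (b), (c)}.$$
Any fixed index contributes $O(h)$, so the second part of (b) follows from the first. The sum $\sum_iE_i\xi_i$ is zero in (a) and at most $C$ in (b). In (c) it equals the right side, by (S.1) and the uniform continuity of $\phi_J$. It remains to show that $\sum_i(\xi_i-E_i\xi_i)\to0$ uniformly.

Replace $\xi_i$ by $\xi_i1\{U_i\le h_k^{-2}\}$. As $h_k^{-2}\ge i^{2/5}$ and $EU_1^{5/2}<\infty$, almost surely only finitely many indices are affected. Also $E(U_i1\{U_i>h_k^{-2}\}\mid X_i)\le Ch_k^2$. So $\sum_iE_i\xi_i$ changes by $O(h^{1/2})$ in (a) and by $o(1)$ otherwise. After truncation,
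$$|\xi_i|\le Ch^{1/2},\qquad \sum_iE_i\xi_i^2\le Ch . \tag{S.3}$$
In (a), the second bound follows from $E_i(U_i^2\kappa_{ij}^2)\le C/(\lambda_ih)$. In (b) and (c), it follows from $|\xi_i|\le Ch$ and $\sum_iE_i|\xi_i|\le C$.

Freedman's (1975) inequality states that martingale differences $d_i$ with $|d_i|\le a$ and $\sum_iE_id_i^2\le v$ satisfy
$$\Pr\Big(\max_n\Big|\sum_{i\le n}d_i\Big|\ge t\Big)\le2\exp\{-t^2/(2v+2at)\}.$$
Under (S.3), for fixed $t>0$, this is at most $2\exp(-c_tN^{1/10})$ with $c_t>0$.

Divide $[0,1]^J$ into cells of side $1/N$, and let $o_i$ be the oscillation of $\xi_i$ on a given cell. The functions $G(t)=t^a\mathcal K(t)$ have finite total variation, and for an interval $I$,
$$\int\operatorname*{osc}_{y\in I}G\{(u-y)/\eta\}\,du\le|I|\operatorname{TV}(G).$$
Hence $\sum_iE_io_i\le Ch$, and the $o_i$ also satisfy (S.3). On the cell, the centered sum differs from its value at a corner by at most $\sum_i(o_i-E_io_i)+2Ch$. Apply Freedman's inequality to the corner value and to the $o_i$. A union bound over at most $N^2$ cells and the Borel–Cantelli lemma prove (a)–(c).

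For (d), uniform continuity of $\beta_l^{*\prime\prime}$ gives, for some $\alpha_i\to0$,
$$h^{-2}(t_{il}-b_l)=\tfrac12\beta_l^{*\prime\prime}(x_l)\big(\zeta_{il}^2-\mu_2\rho_{Kl,2}/h^2\big)+O(\alpha_i\lambda_i^2).$$
The last term is negligible by (b). Apply (c) with $J=\{j,l\}$ to the other term. The result is bounded. At interior points it is $o(1)$ by (S.2), because $\mu_1=\mu_3=0$ and $\rho_{Kl,2}$ is the mean of the $\eta_{il}^2$. If $l\ne j$, integrate over $x_l$ and use bounded convergence. ∎

### S.2 The linear equation

Let $\mathcal D$ be the space of all bounded measurable $\delta=(\delta_1,\dots,\delta_d)$ with $\delta_j:[0,1]\to\mathbb R^2$. For $y\in[0,1]$, put
$$|\delta|_y=\max_j|\delta_j(y)|+\|\delta\|_2 ,$$
where $\|\cdot\|_2$ is the Lebesgue $L^2$ norm. The norm $\sup_y|\delta|_y$ is equivalent to $\|\delta\|_\infty$.

Let $e=(1,0)^\top$ and $M_j=N^{-1}\sum_i(\mu_{a+a',ij})_{a,a'=0,1}$. Let $M$ multiply the $j$th component by $M_j$. Define
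$$(A\delta)_j=\Big\langle\omega z_j\sum_lz_l^\top\delta_l\Big\rangle_j,\qquad (\mathcal A\delta)_j=(A\delta)_j+1_{\{j\ge2\}}\bar\delta_j\,M_je .$$
The added term removes the freedom to move constants between components. The limiting operator is
$$(\mathcal L\delta)_j=w_j\delta_j+(P\delta)_j\,e,\qquad (P\delta)_j=\sum_{l\ne j}\int w_{jl}\,\delta_{l0}\,dx_l+1_{\{j\ge2\}}\bar\delta_j .$$

**Lemma 2.** *The matrices $M_j$ and $M_j^{-1}$ are bounded by a constant. Almost surely, uniformly in $y$ and $\delta$,*
$$|\mathcal A\delta-M\mathcal L\delta|_y\le o(1)\,|\delta|_y , \tag{S.4}$$
*and for all large $K$ the operator $\mathcal A$ is a bijection of $\mathcal D$ with $|\delta|_y\le C|\mathcal A\delta|_y$.*

*Proof.* The bound on $M_j$ follows from (S.1) and (S.2). One half of each kernel window lies in $[0,1]$, and $\eta_{ij}/h\ge c$. So the $i$th summand of $M_j$ has quadratic form at least
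$$\int_0^1(a_0\pm a_1t\,\eta_{ij}/h)^2\mathcal K(t)\,dt\ge c(a_0^2+a_1^2),$$
which bounds $M_j^{-1}$.

Use Lemma 1(c) with $f_i=\omega_i$, so that $\phi=w$. The diagonal part of $A$ is multiplication by $w_jM_j+o(1)$. For $l\ne j$, the integral kernel $\langle\omega z_jz_l^\top\rangle_{jl}$ is bounded. At each interior $x_l$ it equals $w_{jl}M_jee^\top+o(1)$, uniformly in $x_j$. Bounded convergence and the Cauchy–Schwarz inequality give (S.4).

On second coordinates, $\mathcal L$ is multiplication by $w_j\ge c$. On first coordinates $u=(u_1,\dots,u_d)$, it is a bounded symmetric operator on $L^2$ with quadratic form
$$\int\Big(\sum_ju_j\Big)^2w+\sum_{j\ge2}\bar u_j^2\ \ge\ c\Big\{\sum_j\|u_j-\bar u_j\|_2^2+\Big(\sum_j\bar u_j\Big)^2+\sum_{j\ge2}\bar u_j^2\Big\}\ \ge\ c'\|u\|_2^2 .$$
Here we used $w\ge c$ and the fact that variances add under Lebesgue measure on the cube. So $\mathcal L$ is invertible on $L^2$.

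For $\chi\in\mathcal D$, the formula $\delta_j=\{\chi_j-(P\delta)_je\}/w_j$ turns the $L^2$ solution of $\mathcal L\delta=\chi$ into the unique solution in $\mathcal D$, and shows that $|\delta|_y\le C|\chi|_y$. The same conclusions hold for $M\mathcal L$. By (S.4) and a Neumann series, they hold for $\mathcal A$. ∎

### S.3 Proof of Theorem 1

**Step 1: existence and a crude rate.** Fix a sample path on which the lemmas hold, and let $r\le1$. Let $\Delta_k$ be the value of $\|\delta\|_\infty$ for $\widetilde\beta_k$ at time $k$. Choose $k_0$ with $\Delta_k\le r$ for $k\ge k_0$.

For a fit with error $\delta$,
$$\beta(X_i,x)-\beta^*(X_i)=D_i=\sum_jD_{ij},\qquad D_{ij}=z_{ij}^\top\delta_j-t_{ij}.$$
Put $s_i=\widetilde\beta_k(X_i,x)-\beta^*(X_i)$ if $k<K$, and $s_i=0$ if $k=K$. Then
$$|D_i|\le C(\lambda_i\|\delta\|_\infty+h_k^2),\qquad |s_i|\le C(\Delta_k+h_k^2).$$
Define $R_i$ by $\psi_i(\beta^*(X_i)+D)=\varepsilon_i-\omega_iD+R_i(D)$. By (A2), $q_3$ is affine in the response with continuous coefficients. For $k\ge k_0$ and $\|\delta\|_\infty\le1$, Taylor's theorem therefore gives
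$$|R_i(D_i)|\le CU_i(D_i^2+s_i^2),\qquad |R_i'(D_i)|\le CU_i(|D_i|+|s_i|). \tag{S.5}$$
Indeed, $D_i$ is bounded in the current block, and in the other blocks $\psi_i$ is a quadratic with bounded expansion point. For the finitely many observations before block $k_0$, (S.5) holds with a constant depending on the path.

Put
$$S_j=\langle\varepsilon z_j\rangle_j,\qquad B_j=\Big\langle\omega z_j\sum_lt_l\Big\rangle_j,\qquad \mathcal R_j(\delta)=\langle z_jR(D)\rangle_j .$$
The left side of (2.1) is $F=S+B-A\delta+\mathcal R(\delta)$. Its zeros with $\bar\delta_2=\dots=\bar\delta_d=0$ are exactly the fixed points of
$$\Phi(\delta)=\mathcal A^{-1}\{S+B+\mathcal R(\delta)\}.$$
To see this, note that $\Phi(\delta)=\delta$ means $F_j=1_{\{j\ge2\}}\bar\delta_jM_je$. The integral $\int e^\top F_j\,dx_j$ does not depend on $j$, and it vanishes for $j=1$. As $e^\top M_je>0$, this forces $\bar\delta_j=0$ for $j\ge2$, and hence $F=0$. The converse is immediate.

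By Lemma 1, $\|S+B\|_\infty=o(h^{3/2})$. For large $K$, (S.5) and Lemma 1(b) show that on the ball $\|\delta\|_\infty\le r$ the map $\mathcal R$ has Lipschitz constant at most $Cr$, and
$$\|\mathcal R(\delta)\|_\infty\le C\Big\{h^3+\|\delta\|_\infty^2+\max_{k_0\le k<K}(h/h_k)^3\Delta_k^2\Big\}. \tag{S.6}$$
For (S.6), bound $|z_{ij}|(D_i^2+s_i^2)$ by $C\lambda_i^4$ times the expression in braces. The observations before block $k_0$ add only $O(h^4+h^2\|\delta\|_\infty^2)$ to (S.6) and $O(h^2)$ to the Lipschitz constant. They therefore do not affect $C$.

Thus there is a nonrandom $C_0\ge1$ such that, for large $K$, the map $\Phi$ has Lipschitz constant at most $C_0r$ on the ball, and
$$\|\Phi(\delta)\|_\infty\le h^{3/2}+C_0\Big\{\|\delta\|_\infty^2+\max_{k_0\le k<K}(h/h_k)^3\Delta_k^2\Big\}. \tag{S.7}$$
Take $r_0=1/(4C_0)$. For $r\le r_0$ and large $K$, the right side is at most $h^{3/2}+r/2\le r$. So $\Phi$ is a contraction of the ball. Hence $\mathcal B_K(r)$ contains exactly one root, which must be $\widetilde\beta_K$.

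Let $\Gamma_k=\Delta_k/h_k^{3/2}$. For $k_0\le k\le K$ we have $(h/h_k)^3\Delta_k^2\le rh^{3/2}\Gamma_k$. At the fixed point, (S.7) becomes
$$\Gamma_K\le1+\tfrac12\max_{k_0\le k\le K}\Gamma_k . \tag{S.8}$$
For large $K$, a new maximum of this sequence is therefore at most 2, so the sequence is bounded. This proves (i). By (S.6), the error $\delta$ of $\widetilde\beta_K$ satisfies $\|\mathcal R(\delta)\|_\infty=O(h^3)$.

**Step 2: the oracle expansion.** Let $b=(b_je)_j$, $u=h^{-2}(\delta-b)$ and $Z=h^{-2}S$. Shift the constants $c_j$ in (2.3) by $O(h^2)$, keeping their sum, so that $\bar u_j=0$ for $j\ge2$. This changes neither $D_i$ nor $A\delta$. Equation (2.1) now reads
$$\mathcal Au=Z+\tau,\qquad \tau=h^{-2}\{B-Ab+\mathcal R(\delta)\}. \tag{S.9}$$
By Lemma 1(d) and Step 1, almost surely $\|\tau\|_\infty=O(1)$ and $|\tau|_y\to0$ for interior $y$.

The terms of $Z_j=h^3\sum_i\varepsilon_iz_{ij}\kappa_{ij}$ are martingale differences. Summing their variances gives, for nonrandom bounded $\varphi$,
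$$\sup_yE|Z_j(y)|^2\le C,\qquad E\Big(\int\varphi Z_{j0}\Big)^2\le Ch\|\varphi\|_\infty^2 . \tag{S.10}$$

Let $\nu_j=(w_jM_j)^{-1}Z_j$, so that $|\nu|_y=O_p(1)$. By (S.2), $|M_je-e|$ has a nonrandom bounded majorant that tends to zero at interior points. The same then holds for $|e^\top M_j^{-1}-e^\top|$. Hence $E(\nu_{j0}-Z_{j0}/w_j)^2$ is bounded and tends to zero at interior points. Together with (S.10), this gives
$$\sup_{\|\varphi\|_\infty\le1}E\Big(\int\varphi\,\nu_{j0}\Big)^2\to0,\qquad\text{and so}\qquad \sup_yE\{(P\nu)_j(y)\}^2\to0 .$$

Now $(M\mathcal L\nu)_j=Z_j+(P\nu)_jM_je$. By (S.4) and (S.9), $|\mathcal A(u-\nu)|_y=o_p(1)$ for interior $y$. Lemma 2 gives $|u-\nu|_y=o_p(1)$. Therefore
$$u_{j0}(y)=\frac{Z_{j0}(y)}{w_j(y)}+o_p(1),\qquad \|u\|_2=O_p(1),\qquad \int\varphi\,u_{j0}=o_p(1). \tag{S.11}$$
Since $\widetilde\beta_{Kj}=\beta_j^*+b_j+h^2u_{j0}-c_j$, part (ii) will follow from $c_j=o_p(h^2)$.

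**Step 3: the centering constants.** Write $\psi_i'$ for the derivative at the fitted value. The constraint (2.2) says that
$$c_j\langle\psi'\rangle=\big\langle\psi'\,\{\beta_j^*(X_j)+D_j\}\big\rangle .$$
Below, $\Lambda$ denotes an almost surely finite variable that does not depend on $i$ or $K$. By Step 1, $|D_{il}|+|s_i|\le\Lambda\lambda_i^2h^{3/2}$. So (S.5) and Lemma 1(b) give $\langle\psi'\rangle\to-\int w\ne0$ and $\langle R'(D)D_j\rangle=O(h^3)$.

Let $\gamma_i=q_3(\beta^*(X_i),Y_i)$. For large $k$ we have $|s_i|\le h_k$, and in the current block $|D_i|\le h_k$. Uniform continuity of the coefficients of $q_3$ on compact sets then gives nonrandom positive $\alpha_i\to0$ with
$$|\psi_i'+\omega_i-\gamma_iD_i|\le\Lambda\alpha_iU_i(|D_i|+|s_i|).$$
Consequently,
$$c_j\langle\psi'\rangle=-\langle\omega\beta_j^*(X_j)\rangle+\langle\gamma\beta_j^*(X_j)D\rangle-\langle\omega D_j\rangle+O\big(\langle\alpha U(|D|+|s|)\rangle\big)+O(h^3).$$
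We show that each term is $o_p(h^2)$.

The first is an average of independent copies of a centered variable, so it is $O_p(h^{5/2})$. For the next two, write $D_{il}=h^2z_{il}^\top u_l-(t_{il}-b_l)$. For $f$ as in Lemma 1, part (c) gives $\langle fz_l\rangle_l\to\phi_le$ in $L^2$. So $\langle fD_l\rangle=o_p(h^2)$, by (S.11) and Lemma 1(d). Also $|D_{il}|\le Ch^2\lambda_i^2(1+|u_l|)$, so $\langle\alpha U|D|\rangle=o_p(h^2)$ by Lemma 1(b).

For the term in $s$, let $Z^{(k)}$ denote $Z$ at time $k$. Lemma 2 and (S.9) at that time give
$$|s_i|\le\Lambda h_k^2\Big(1+\sum_l|Z^{(k)}|_{x_l}\Big).$$
The $i$th term of $Z^{(k)}$ is at most $CU_i$. The sum of the other terms satisfies (S.10). It is independent of $(X_i,Y_i)$, because no bandwidth used at time $k$ depends on block $k$. Thus $E(|Z^{(k)}|_y\mid X_i,Y_i)\le CU_i$. Since $\kappa_{il}\le Ch_k^{-1}1\{|x_l-X_{il}|\le Ch_k\}$, we obtain
$$E\Big(U_i\int|Z^{(k)}|_{x_l}\,\kappa_{il}\,dx_l\Big)\le C .$$
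Markov's inequality and (S.1) now give $\langle\alpha U|s|\rangle=O_p(h^2N^{-1}\sum_i\alpha_i\lambda_i^2)=o_p(h^2)$. This proves (ii).

**Step 4: normality.** We use the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). It states that the row sums of a square integrable martingale difference array converge to $N(0,1)$ if the summed conditional variances tend to 1 in probability and the Lindeberg condition holds.

For $Z_{j0}(x_j)=\sum_ih^3\varepsilon_i\kappa_{ij}$, the summed conditional variance is
$$h\rho_{Kj,-1}\,w_j(x_j)\int\mathcal K^2+o(1).$$
The factor $h\rho_{Kj,-1}$ is bounded away from zero and infinity, by (A5), (S.1) and Jensen's inequality. For $l\ne j$, the summed conditional covariance is $O(Nh^6)=O(h)$. Each term is at most $Ch^2U_i$ in absolute value, and for $t>0$,
$$Nh^4E\big(U_1^2;\,Ch^2U_1>t\big)\le (C/t)^{1/2}E\big(U_1^{5/2};\,Ch^2U_1>t\big)\to0 .$$
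This is the Lindeberg condition. Normalize with the nonrandom $\rho^0_{Kj}$ and apply the Cramér–Wold device. Since $v_j=h^5\rho_{Kj,-1}\int\mathcal K^2/w_j$, part (iii) follows from (ii) and Slutsky's lemma. ∎

### S.4 Proof of Corollary 1

In Lemma 1, the probability that any observation is truncated is at most $\sum_i\Pr\{U_1^{5/2}>\max(i,n_1)\}$. For a fixed tolerance $t$, the probability that any deviation bound fails is at most $C\sum_{N\ge n_1}N^2\exp(-c_tN^{1/10})$. Both tend to zero as $n_1\to\infty$. The other errors in (S.4) and in the bounds of Lemma 1 used in Step 1 are small uniformly in $K$, since all bandwidths are at most $Ch_1$.

With probability tending to one, Step 1 therefore applies inductively to every $K\ge1$, with $k_0=1$. Each $\mathcal B_K(r)$ contains exactly one root, and (S.8) gives $\Delta_K\le2h_K^{3/2}$. At time 1, concavity makes the set of roots convex, so this root is the unique batch estimate. At later times it lies within $4h_1^{3/2}$ of its predecessor, while every other root is farther than $r-2h_1^{3/2}$. For large $n_1$ it is thus the nearest root. ∎

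**Remark (labels chosen in hindsight).** Suppose that at each time the bandwidths are pieced together from $L$ arrays satisfying (A5), with a bounded number of changes between arrays. The labels and change points may depend on all the data. Each centered sum above is then a sum of boundedly many increments of $L$ martingales. Freedman's inequality and Doob's $L^2$ inequality control the maxima of these martingales, so Lemma 1, (S.10) and the conditional bound in Step 3 are unchanged. Parts (i) and (ii) of Theorem 1 therefore still hold, and (iii) is equivalent to the corresponding limit for the univariate sums in (ii).
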